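\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the equality case in Fill's spectral gap problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral gap of the adjacent-transposition chain with regular parameters is
smallest exactly when some label is neutral, and the number of neutral labels
then determines the multiplicity of the second largest eigenvalue. This was
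conjectured by Fill and proved by Jain--Mizgerd and by Greaves--Zhu.

We give a short proof from first principles, which includes the lower bound on
the gap. An observation about knockout tournaments with three players replaces
the local spectral analysis, and it leads to an encoding of each extremal
eigenfunction by one number per label. The multiplicity is found by counting
these numbers.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 3$ and a vector $\vec p$ of numbers $p_{i,j}\in(0,1)$, indexed by
distinct labels $i,j\in[n]$, such that $p_{i,j}+p_{j,i}=1$. We think of
$p_{i,j}$ as the probability that $i$ beats $j$ in a match. A state of Fill's
adjacent-transposition chain \cite{Fill} is an arrangement
$x=(x_1,\dots,x_n)\in\Sn$ of the labels. In one step, a uniformly random
$r\in[n-1]$ is drawn and $x_r$ plays $x_{r+1}$; the winner takes position $r$
and the loser takes position $r+1$. Writing $x^{\tau_r}$ for $x$ with these two
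positions exchanged, the transition operator is
\[
K=\frac1{n-1}\sum_{r=1}^{n-1}E_r,
\qquad
E_rf(x)=p_{x_r,x_{r+1}}f(x)+p_{x_{r+1},x_r}f(x^{\tau_r}).
\]
The chain is reversible with respect to the probability measure
$\mu(x)\propto\prod_{r<t}p_{x_r,x_t}$. Its spectral gap $\lambda_K$ is one minus
the second largest eigenvalue of $K$.

\begin{definition}
We call $\vec p$ \emph{regular} if
\begin{equation}\label{eq:regular}
\tfrac12\le p_{i,j}\le p_{k,\ell}
\qquad\text{whenever } k\le i<j\le \ell.
\end{equation}
This is the iterated form of Fill's conditions $p_{i,i+1}\ge\frac12$,
$p_{i-1,j}\ge p_{i,j}$ and $p_{i,j+1}\ge p_{i,j}$ for $i<j$.
\end{definition}

For the uniform vector $p_{i,j}\equiv\frac12$ the gap equals
\[
\lambda_*:=\frac{1-\cos(\pi/n)}{n-1},
\]
by work of Bacher \cite{Bacher} and Wilson \cite{Wilson}. Fill conjectured that
no regular vector has a smaller gap, and Greaves and Zhu \cite{GZ} proved this.
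Fill also predicted the cases of equality, in the following terms.

\begin{definition}
A label $c$ is \emph{neutral} if $p_{c,i}=\frac12$ for every $i\ne c$. We write
$N(\vec p)$ for the number of neutral labels, and $M(\vec p)\ge0$ for the
algebraic multiplicity of $1-\lambda_*$ as an eigenvalue of $K$.
\end{definition}

His prediction was confirmed by Jain and Mizgerd \cite[Theorem~1.8]{JM}, and by
Greaves and Zhu \cite[Theorems~1.4 and~1.5]{GZ}. The purpose of this note is to
give a simpler proof of it.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $\vec p$ be regular.
\begin{enumerate}
\item We have $\lambda_K\ge\lambda_*$, with equality if and only if
$N(\vec p)\ge1$.
\item If $N(\vec p)\in\{n-2,n\}$, then $M(\vec p)=n-1$. In all other cases,
$M(\vec p)=N(\vec p)$.
\end{enumerate}
\end{theorem}

\subsection*{Overview of the proof}
Suppose that $b$ plays $c$ and the winner then plays $a$. If one of the three
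beats both others, that player wins this knockout; if the results form a cycle,
then $a$ wins. This fact, familiar from the theory of voting agendas, gives an
identity for two neighbouring updates (Lemma~\ref{lem:knockout}). One
application of Cauchy--Schwarz turns the identity into a local inequality with
a usable equality case (Lemma~\ref{lem:angle}). It follows that
$\lambda_K\ge\lambda_*$, and that an eigenfunction $g$ for $1-\lambda_*$ is
determined by a \emph{potential} $\phi\colon[n]\to\R$ with
\[
g(x)-g(x^{\tau_1})=\phi(x_1)-\phi(x_2),\qquad \phi(1)=0.
\]
Each non-neutral label $c$ with $1<c<n$ forces $\phi(c)=\phi(n)=0$, which gives
the upper bound on $M(\vec p)$. Wilson's eigenfunctions give the matching lower
bound unless $N(\vec p)=n-2$. In that case we show that $K$ has the same
spectrum as the uniform chain. No separate argument for the existence of a
neutral label is needed, since this is the case $N(\vec p)=0$ of the count.

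The framework is that of Greaves and Zhu \cite{GZ}: the $E_r$ are orthogonal
projections, distant ones commute, and angle bounds for neighbouring ones are
combined along a path. Kassabov \cite{Kassabov} had used angles between
subspaces to find the gap of unbiased walks on Coxeter groups. From Jain and
Mizgerd \cite{JM} we take the use of $I-E_r$ and the observation that, for
extremal $g$, the function $(I-E_1)g$ determines $g$ and depends only on the
first two labels. Both papers derive a three-term relation by a matrix
computation; the one in \cite[Section~4]{JM} is a rescaling of
\eqref{eq:cocycle} below. Both also make use of the triples $\{1,c,n\}$.

The simplification comes from the knockout argument, the potential, and the
comparison of spectra. Together they remove the need for the similarity of $K$
and $I-K$, the diagonalization of the $6\times6$ blocks, the general lemma on
pairs of projections, the analysis of the support of $(I-E_1)g$, the interval
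structure of the neutral labels, and the construction of an exceptional
eigenfunction. No result from the papers cited is assumed below.

\section{Preliminaries}

From now on $\vec p$ is regular. We work in $\R^{\Sn}$ with the inner product
$\ip fg=\sum_x\mu(x)f(x)g(x)$, and we let $V_r$ be the subspace of functions
satisfying $f(x^{\tau_r})=f(x)$ for all $x$. Since
$\mu(x)/(\mu(x)+\mu(x^{\tau_r}))=p_{x_r,x_{r+1}}$, the operator $E_r$ takes the
$\mu$-average over each pair $\{x,x^{\tau_r}\}$. It is therefore the orthogonal
projection onto $V_r$, and $F_r:=I-E_r$ is the orthogonal projection onto
$V_r^\perp$. Explicitly,
\begin{equation}\label{eq:F}
F_rf(x)=p_{x_{r+1},x_r}\bigl(f(x)-f(x^{\tau_r})\bigr).
\end{equation}
If $|r-t|\ge2$, then $F_r$ and $F_t$ involve disjoint positions and commute.
Their product is then an orthogonal projection, so
\begin{equation}\label{eq:far}
\ip{F_rf}{F_tf}=\norm{F_tF_rf}^2\ge0\qquad(|r-t|\ge2).
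\end{equation}
Put
\[
H:=\sum_{r=1}^{n-1}F_r=(n-1)(I-K),\qquad
\gamma:=1-\cos(\pi/n),\qquad
\mathcal E_*:=\ker(H-\gamma I).
\]
The operator $H$ is self-adjoint and positive semidefinite, and its kernel
$\bigcap_rV_r$ consists of the constants. Hence $(n-1)\lambda_K$ is the least
positive eigenvalue of $H$, and $M(\vec p)=\dim\mathcal E_*$.

For distinct labels $a,b,c$, let
\[
s(a,b,c):=p_{a,b}p_{b,c}p_{c,a}+p_{b,a}p_{c,b}p_{a,c}.
\]
This quantity appears in Fill's solution of the case $n=3$. It is symmetric in
$a,b,c$, being the probability that three independent matches, one for each
pair, form a cycle. For $1\le r\le n-2$, write
$s_r(x):=s(x_r,x_{r+1},x_{r+2})$.

\begin{lemma}\label{lem:regular}
Every triple has $s\le\frac14$. If $1<c<n$ and $c$ is not neutral, then
$s(1,c,n)<\frac14$.
\end{lemma}

\begin{proof}
For $i<j<k$, write $p_{i,j}=\frac12+u$, $p_{j,k}=\frac12+v$ and
$p_{i,k}=\frac12+w$. By \eqref{eq:regular} we have $0\le u,v\le w$, so
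\[
s(i,j,k)=\tfrac14+uv-w(u+v)\le\tfrac14+uv-u^2-v^2\le\tfrac14-\tfrac12(u^2+v^2).
\]
In particular, $s(1,c,n)=\frac14$ forces $p_{1,c}=p_{c,n}=\frac12$. Then
\eqref{eq:regular} gives $p_{i,c}=p_{c,j}=\frac12$ for all $i<c<j$, so $c$ is
neutral.
\end{proof}

\begin{lemma}\label{lem:knockout}
If $1\le r\le n-2$ and $\beta\in V_{r+1}$, then
$F_rF_{r+1}F_r\beta=s_rF_r\beta$.
\end{lemma}

\begin{proof}
Let $x$ have the labels $a,b,c$ in positions $r,r+1,r+2$. On the six states
obtained by permuting these labels, $\beta$ depends only on the label in
position $r$; call its values $\beta_a,\beta_b,\beta_c$.

The number $E_{r+1}E_r\beta(x)$ is the expected value of $\beta$ at the winner
of the knockout in which $b$ plays $c$ and the survivor plays $a$. Decide all
three possible matches independently in advance. A label that beats both others
wins the knockout. If there is no such label, the results form a cycle, and the
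survivor of the first round loses to $a$. Thus
\[
E_{r+1}E_r\beta(x)=s(a,b,c)\,\beta_a+
\bigl[p_{a,b}p_{a,c}\,\beta_a+p_{b,a}p_{b,c}\,\beta_b+p_{c,a}p_{c,b}\,\beta_c\bigr].
\]
The bracket is symmetric in $a,b,c$, so $E_{r+1}E_r\beta-s_r\beta\in V_r$. Using
$F_{r+1}\beta=0$ and $F_rE_r=0$, and finally $s_r\in V_r$, we obtain
\[
F_rF_{r+1}F_r\beta=-F_rF_{r+1}E_r\beta=F_rE_{r+1}E_r\beta=F_r(s_r\beta)
=s_rF_r\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:angle}
For $1\le r\le n-2$ and $f\in\R^{\Sn}$,
\[
\ip{F_rf}{F_{r+1}f}\ge-\tfrac12\norm{F_rf}\norm{F_{r+1}f}.
\]
If equality holds and $F_{r+1}f\ne0$, then $f\in V_r+V_{r+1}$, and $F_rf$
vanishes wherever $s_r<\frac14$.
\end{lemma}

\begin{proof}
Write $f=\alpha+\beta+z$ with $\alpha\in V_r$, $\beta\in V_{r+1}$ and
$z\perp V_r+V_{r+1}$. Then
\[
F_rf=u+z,\qquad F_{r+1}f=v+z,\qquad\text{where }u:=F_r\beta,\quad v:=F_{r+1}\alpha.
\]
Both $u$ and $v$ lie in $V_r+V_{r+1}$, so they are orthogonal to $z$. By
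Lemma~\ref{lem:knockout},
$\norm{F_{r+1}u}^2=\ip u{F_rF_{r+1}u}=\ip u{s_ru}$. Cauchy--Schwarz and
$s_r\le\frac14$ now give
\begin{align*}
\ip{F_rf}{F_{r+1}f}=\norm z^2+\ip{F_{r+1}u}{v}
&\ge\norm z^2-\ip u{s_ru}^{1/2}\norm v\\
&\ge-\tfrac12\norm u\norm v
\ge-\tfrac12\norm{F_rf}\norm{F_{r+1}f}.
\end{align*}
Equality forces $z=0$, so that $u=F_rf$ and $v=F_{r+1}f$. If $v\ne0$, it also
forces $\ip u{(\frac14-s_r)u}=0$, and hence $u$ vanishes wherever
$s_r<\frac14$.
\end{proof}

\section{The Greaves--Zhu bound and its equality case}

We apply the argument of \cite{GZ} directly to an eigenfunction.

\begin{proposition}\label{prop:gap}
Suppose that $Hg=\lambda g$ with $g\ne0$ and $\lambda>0$. Then
$\lambda\ge\gamma$. If $\lambda=\gamma$, then:
\begin{itemize}
\item[(a)] $F_1g\ne0$;
\item[(b)] $F_1g(x)$ depends only on $(x_1,x_2)$;
\item[(c)] $g\in V_1+V_2$, and $F_1g$ vanishes wherever $s_1<\frac14$.
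\end{itemize}
\end{proposition}

\begin{proof}
Let $v_r:=\norm{F_rg}$ for $1\le r\le n-1$, and let $v_0=v_n=0$. These numbers
are not all zero, because $Hg\neq0$. By \eqref{eq:far} and
Lemma~\ref{lem:angle},
\begin{equation}\label{eq:row}
\lambda v_r^2=\ip{F_rg}{Hg}=\sum_{t=1}^{n-1}\ip{F_rg}{F_tg}
\ge v_r^2-\tfrac12v_r(v_{r-1}+v_{r+1}).
\end{equation}
Therefore
\begin{equation}\label{eq:rec}
v_{r-1}+v_{r+1}\ge2(1-\lambda)v_r\qquad(1\le r\le n-1),
\end{equation}
the case $v_r=0$ being trivial. The weights $w_r:=\sin(r\pi/n)$ are positive for
$1\le r\le n-1$, vanish at $r=0$ and $r=n$, and satisfy
$w_{r-1}+w_{r+1}=2(1-\gamma)w_r$. Multiplying \eqref{eq:rec} by $w_r$ and
summing over $r$ yields
\[
2(1-\gamma)\sum_rw_rv_r\ge2(1-\lambda)\sum_rw_rv_r,
\]
so $\lambda\ge\gamma$.

Now let $\lambda=\gamma$. Then \eqref{eq:rec} is an equality for every $r$, so
$v_1=0$ would make all the $v_r$ vanish. This proves (a), and it also gives
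$v_2=2\cos(\pi/n)v_1>0$. Moreover, \eqref{eq:row} is an equality for $r=1$, so
each estimate used there is tight. For $t\ge3$ this means that $F_tF_1g=0$,
that is, $F_1g\in V_t$. Hence $F_1g$ is invariant under all permutations of the
positions $3,\dots,n$, which is (b). For $t=2$, the equality case of
Lemma~\ref{lem:angle} gives (c).
\end{proof}

\section{The potential of an extremal eigenfunction}

\begin{proposition}\label{prop:potential}
There is an injective linear map $g\mapsto\phi_g$ from $\mathcal E_*$ to
$\R^{[n]}$ such that $\phi_g(1)=0$, and $\phi_g(a)=\phi_g(b)=\phi_g(c)$ whenever
$s(a,b,c)<\frac14$.
\end{proposition}

\begin{proof}
Let $g\in\mathcal E_*$. By \eqref{eq:F} and Proposition~\ref{prop:gap}(b), the
difference $g(x)-g(x^{\tau_1})$ depends only on $(x_1,x_2)$. Denote it by
$d(x_1,x_2)$, and set $d(a,a):=0$. Note that $d(b,a)=-d(a,b)$.

By Proposition~\ref{prop:gap}(c), we may write $g=\alpha+\beta$ with
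$\alpha\in V_1$ and $\beta\in V_2$. Fix distinct labels $a,b,c$ and an ordering
of the remaining labels in positions $4,\dots,n$. On the six resulting states,
$\beta$ depends only on the first label, with values
$\beta_a,\beta_b,\beta_c$ say. As $\alpha$ does not contribute to $d$, we have
$d(i,j)=\beta_i-\beta_j$ for $i,j\in\{a,b,c\}$. Consequently
\begin{equation}\label{eq:cocycle}
d(a,b)=d(a,c)-d(b,c),
\end{equation}
and this holds trivially when two of the labels coincide.

Define $\phi_g(a):=d(a,1)$. This is linear in $g$, and $\phi_g(1)=0$. By
\eqref{eq:F} and \eqref{eq:cocycle},
\[
F_1g(x)=p_{x_2,x_1}\bigl(\phi_g(x_1)-\phi_g(x_2)\bigr).
\]
If $\phi_g=0$, then $F_1g=0$, and so $g=0$ by Proposition~\ref{prop:gap}(a). If
$s(a,b,c)<\frac14$, then Proposition~\ref{prop:gap}(c) says that $F_1g$ vanishes
on every state beginning with an ordering of $a,b,c$. Hence $\phi_g$ is constant
on $\{a,b,c\}$.
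\end{proof}

\section{Multiplicity of the extremal eigenvalue}

We call the labels $2,\dots,n-1$ \emph{interior}.

\subsection{Upper bound}

\begin{corollary}\label{cor:upper}
We always have $M(\vec p)\le n-1$. If some interior label is not neutral, then
$M(\vec p)\le N(\vec p)$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:potential}, since
$\phi_g(1)=0$. For each non-neutral interior label $c$,
Lemma~\ref{lem:regular} gives $s(1,c,n)<\frac14$, and so
$\phi_g(c)=\phi_g(n)=\phi_g(1)=0$. If there is at least one such $c$, then every
$\phi_g$ is supported on the neutral labels.
\end{proof}

\subsection{Lower bound}

The eigenfunctions in the next lemma are due to Wilson \cite{Wilson}.

\begin{lemma}\label{lem:wilson}
We have $M(\vec p)\ge\min\{N(\vec p),n-1\}$.
\end{lemma}

\begin{proof}
Let $h(r):=\cos\bigl((r-\frac12)\pi/n\bigr)$. For $\phi\in\R^{[n]}$ supported on
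the neutral labels, put $f_\phi(x):=\sum_{r=1}^nh(r)\phi(x_r)$. If
$\phi(x_r)\ne\phi(x_{r+1})$, then one of these two labels is neutral, so
\eqref{eq:F} gives in all cases
\begin{equation}\label{eq:wilson}
F_rf_\phi(x)=\tfrac12\bigl(h(r)-h(r+1)\bigr)\bigl(\phi(x_r)-\phi(x_{r+1})\bigr).
\end{equation}
Sum over $r$. Since $h(0)=h(1)$ and $h(n)=h(n+1)$, the coefficient of each
$\phi(x_r)$ in the sum is $h(r)-\frac12h(r-1)-\frac12h(r+1)=\gamma h(r)$. Thus
$f_\phi\in\mathcal E_*$.

As $h(1)\ne h(2)$, equation \eqref{eq:wilson} shows that $f_\phi=0$ only if
$\phi$ is constant. So the linear map $\phi\mapsto f_\phi$ is injective when
$N(\vec p)<n$, and has rank at least $n-1$ when $N(\vec p)=n$.
\end{proof}

For $n=3$, Fill \cite{Fill} noticed that $p_{1,3}$ has no effect on the gap once
$p_{1,2}=p_{2,3}=\frac12$. The following lemma extends this to all $n$ and to
the whole spectrum.

\begin{lemma}\label{lem:isospectral}
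If all interior labels are neutral, then $K$ has the same characteristic
polynomial as the transition operator $K_0$ of the uniform chain.
\end{lemma}

\begin{proof}
Let $\bar x$ be $x$ with the labels $1$ and $n$ exchanged, and let $S$ be the
space of functions satisfying $f(\bar x)=f(x)$ for all $x$. Exchanging labels
commutes with exchanging positions, so $K_0$ preserves $S$. Only a match between
$1$ and $n$ can be biased, and therefore
\[
(K-K_0)f(x)=\varepsilon(x)\bigl(f(x)-f(\bar x)\bigr),
\]
where $\varepsilon(x)=(p_{x_r,x_{r+1}}-\frac12)/(n-1)$ if
$\{x_r,x_{r+1}\}=\{1,n\}$ for some $r$, and $\varepsilon(x)=0$ otherwise. Both
factors change sign under $x\mapsto\bar x$. Hence $K-K_0$ maps $\R^{\Sn}$ into
$S$, and it clearly vanishes on $S$. It follows that $K$ and $K_0$ both preserve
$S$, and that they induce the same operators on $S$ and on $\R^{\Sn}/S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
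Suppose first that all interior labels are neutral. Then $N(\vec p)$ is $n$ or
$n-2$, according as $p_{1,n}=\frac12$ or not. For the uniform vector,
Corollary~\ref{cor:upper} and Lemma~\ref{lem:wilson} give multiplicity $n-1$. By
Lemma~\ref{lem:isospectral}, $M(\vec p)=n-1$ as well.

Suppose instead that some interior label $c$ is not neutral. Then
$p_{1,n}>\frac12$ by \eqref{eq:regular}, so none of $1,c,n$ is neutral and
$N(\vec p)\le n-3$. Corollary~\ref{cor:upper} and Lemma~\ref{lem:wilson} give
$M(\vec p)=N(\vec p)$. This proves (2).

Finally, Proposition~\ref{prop:gap} shows that $\lambda_K\ge\lambda_*$, and so
equality holds exactly when $M(\vec p)\ge1$. By (2) and $n\ge3$, this is
equivalent to $N(\vec p)\ge1$, which proves (1).
\end{proof}

\begin{thebibliography}{Wil04}

\bibitem[Bac94]{Bacher}
R.~Bacher, \emph{Valeur propre minimale du laplacien de Coxeter pour le groupe
sym\'etrique}, J. Algebra \textbf{167} (1994), 460--472.

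\bibitem[Fil03]{Fill}
J.~A. Fill, \emph{An interesting spectral gap problem, from Jim Fill}, notes
from 2003, arXiv:2508.12557.

\bibitem[GZ26]{GZ}
G.~Greaves and H.~Zhu, \emph{Spectral gap of biased adjacent-transposition
chains}, arXiv:2603.26303, 2026.

\bibitem[JM26]{JM}
V.~Jain and C.~Mizgerd, \emph{Equality in Fill's spectral gap problem},
arXiv:2604.03937, 2026.

\bibitem[Kas11]{Kassabov}
M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn.
\textbf{5} (2011), 445--477.

\bibitem[Wil04]{Wilson}
D.~B. Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov
chains}, Ann. Appl. Probab. \textbf{14} (2004), 274--325.

\end{thebibliography}

\end{document}
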